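\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Tate}{Tate}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\coker}{coker}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\stmod}{\operatorname{\overline{mod}}}
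\newcommand{\gHom}{\underline{\Hom}}
\newcommand{\gExt}{\underline{\Ext}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Lt}{\otimes^{\mathbf L}_A}
\newcommand{\bi}{\mathbf{i}}

\title{\bf BGG correspondence beyond\\ AS-regular differential graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a connected DG algebra whose trivial module is compact, and let
$\Q(A)$ be the category of compact DG modules modulo those with finite
dimensional cohomology. We prove that the BGG functor, from Tate resolutions
to $\Q(A)$, is an equivalence if and only if $\Q(A)$ and $\Q(A^{op})$ are
Hom-finite. No Koszul or Gorenstein condition is imposed. The BGG
correspondence of He and Wu is the case where $A$ is Koszul and AS-regular.
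We construct Koszul DG algebras which satisfy the correspondence and are not
AS-regular. Their Ext-algebras are local, are not self-injective, and have
Hom-finite singularity categories. We also show that a Koszul $A$ is
AS-regular exactly when $A$ has only scalar endomorphisms in $\Q(A)$, and
that for algebras with zero differential the BGG correspondence is
equivalent to AS-regularity.
\end{abstract}

\maketitle

\section*{Introduction}

Answering a question of Manin, He and Wu \cite{HW} called a connected
differential graded (DG) algebra $A$ over a field $k$ {\it Koszul} when its
Ext-algebra $E=\Ext_A^*(k,k)$ is concentrated in degree zero. If the trivial
module is compact, then $E$ is a finite dimensional local algebra, and one
may form the quotient
$$\Q(A)=\D^c(A)/\D_{fd}(A)$$
of the compact left DG modules by those with finite dimensional cohomology.
Such an $A$ is {\it AS-regular} if $\Ext^*_A(k,A)$ and $\Ext^*_{A^{op}}(k,A)$
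are one dimensional. The main theorem of \cite{HW} identifies $\Q(A^{op})$
with the stable category $\stmod E$ when $A$ is Koszul and AS-regular. It is a
DG form of the Bernstein-Gelfand-Gelfand (BGG) correspondence \cite{BGG} and
of its noncommutative versions \cite{Jo,MS}. Our aim is to determine exactly
which DG algebras admit a BGG correspondence.

Several extensions are known. Lu, Palmieri, Wu and Zhang \cite{LPWZ} treated
Adams connected $A_\infty$-algebras, and Greenlees and Stevenson \cite{GS}
treated ring spectra with suitable normalizations. G\'elinas \cite{Ge} and
Bouhada \cite{Bo} have versions for Gorenstein Koszul algebras and for finite
dimensional Koszul algebras. If the stable category is replaced by the
singularity category $\D_{sg}(E)=\D^b(\md E)/\K^b(\proj E)$, then Koszul
duality gives a correspondence with no Gorenstein condition (compare
\cite{HW,CW1}), but both of its sides are then Verdier quotients. Krause
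\cite{Kr} describes $\D_{sg}(E)$ by complexes of infinitely generated
injective modules, and Chen and Wang \cite{CW2} describe it as the stable
category of a ring which is in general infinite dimensional.

The BGG correspondence proper says more: it describes the quotient by
finitely generated $E$-modules, without localization. In the language of
\cite{EFS,Jo}, the objects of the quotient correspond to {\it Tate
resolutions}, that is, to acyclic complexes of finitely generated injective
(or projective) modules. By Buchweitz \cite{Bu}, this holds when $E$ is
Gorenstein. If only totally acyclic complexes are admitted, it holds in no
other case \cite{BJO}. A finite dimensional local algebra is Gorenstein only
if it is self-injective, so for Koszul DG algebras these results stay within
the AS-regular case.

One might expect that nothing lies beyond that case. Indeed, a BGG
correspondence forces $\D_{sg}(E)$ to be Hom-finite. For a commutative local
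algebra this implies the Gorenstein property, by Avramov and Veliche
\cite[Theorem 6.4]{AV}. The implication is known to fail for some algebras
with several simple modules (\cite{Ch}, \cite[Remark 4.4]{CLZZ}), but we know
of no earlier local example. We show that Hom-finiteness on both sides is
the exact condition for the correspondence, and that it is strictly weaker
than AS-regularity even for Koszul DG algebras.

Section 1 collects notation and finiteness lemmas. We allow $A^0$ to be any
separable algebra $S$, since this costs nothing.

In Section 2, we study the local cohomology bimodule of $A$. The key point
(Proposition \ref{key}) is that, when $\Q(A)$ is Hom-finite, the non-negative
part of this bimodule is finitely built from $S\otimes A$.

In Section 3, we define the category $\Tate(A)$ of Tate resolutions and the
BGG functor, and prove the main result (Theorems \ref{main} and \ref{serre}).
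For connected algebras it reads as follows.

\medskip\noindent{\bf Theorem }[BGG Correspondence]. Let $A$ be a connected
DG algebra with ${}_Ak$ compact. The BGG functor $\Tate(A)\to\Q(A)$ is an
equivalence if and only if $\Q(A)$ and $\Q(A^{op})$ are Hom-finite. In that
case $\Q(A)$ has a Serre functor and is dual to $\Q(A^{op})$.
\medskip

In Section 4, we pass to the Ext-algebra. This determines the finite
dimensional algebras, separable modulo their radical, whose singularity
category is given by Tate resolutions (Theorem \ref{fd}). For Koszul DG
algebras, both the old and the new correspondence are governed by the number
$h(A)=\dim\End_{\Q(A)}(A)$ (Theorem \ref{koszul}).

\medskip\noindent{\bf Theorem }[The Koszul case]. Let $A$ be a Koszul DG
algebra with ${}_Ak$ compact and with Ext-algebra $E$. The BGG functor
$\K_{ac}(\inj E)\to\Q(A^{op})$ is an equivalence if and only if $h(A)$ and
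$h(A^{op})$ are finite. The algebra $A$ is AS-regular if and only if
$h(A)\le1$.
\medskip

In Section 5, we show that the two conditions differ (Theorem \ref{example}).

\medskip\noindent{\bf Theorem }[Examples]. For each $n\ge2$ there is a Koszul
DG algebra $A$, with ${}_Ak$ compact and with Ext-algebra
$k\langle x,y\rangle/(x^n,\,xy-y^2)$, which is not AS-regular and satisfies
$$\Q(A^{op})\simeq\stmod\bigl(k[x]/(x^n)\times k[z]/(z^{n+1})\bigr).$$

In Section 6, we show that no such example has zero differential. This gives
a converse to the classical noncommutative BGG correspondence (Theorem
\ref{graded}).

\section{Preliminaries}

We work over an arbitrary field $k$, write $\otimes$ for $\otimes_k$, and
write $X^\#$ for the graded dual of $X$. Differentials have degree $1$. A DG
algebra $A=\bigoplus_{n\ge0}A^n$ is {\it positive} if $S=A^0$ is a finite
dimensional separable algebra and $d(S)=0$. It is {\it connected} if $S=k$.
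If $A$ is positive, then so are $A^{op}$ and $A^e=A\otimes A^{op}$. We regard
$S=A/A^{\ge1}$ as a DG bimodule.

The derived category of left DG $A$-modules is $\D(A)$. We write $\thick(X)$
and $\Loc(X)$ for the thick and the localizing subcategory generated by $X$.
The compact objects form $\D^c(A)=\thick(A)$ (\cite{Ke}), and $\D_{fd}(A)$
consists of the $X$ with $\dim H(X)<\infty$. A DG module $X$ is {\it of finite
type} if each $H^n(X)$ is finite dimensional. The terms {\it bounded above}
and {\it bounded below} refer to cohomology. For an object $P$, let $P^\perp$
be the class of $X$ with $\Hom(P,X[n])=0$ for all $n$.

\begin{thm}[Neeman \cite{Ne1}, {\cite[Theorem 2.1]{Ne2}}]\label{neeman}
Let $P$ be a compact object of a compactly generated triangulated category
$\D$. Then $\Loc(P)\cap\D^c=\thick(P)$. Each $X$ lies in a triangle
$X'\to X\to X''\to$ with $X'\in\Loc(P)$ and $X''\in P^\perp$. The functor
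$X\mapsto X''$ is left adjoint to the inclusion of $P^\perp$, and it sends
compact generators of $\D$ to compact generators of $P^\perp$. It induces a
fully faithful functor $\D^c/\thick(P)\to(P^\perp)^c$, which is dense up to
direct summands.
\end{thm}

We use the weight truncations of Keller and Nicol\'as \cite{KN}. Let $X$ be a
DG module over a positive DG algebra. Choose an $S$-module complement $U$ of
$d(X^{n-1})$ in $X^n$, and set
$$X_{\ge n}=U\oplus\bigoplus_{i>n}X^i,\qquad X_{<n}=X/X_{\ge n}.$$
Then $X_{\ge n}$ is a DG submodule containing $X_{\ge n+1}$. Its cohomology is
$H^{\ge n}(X)$, and that of $X_{<n}$ is $H^{<n}(X)$. The next two lemmas are
standard in substance, and we include their short proofs.

\begin{lem}\label{basic}
Let $A$ be a positive DG algebra and $X$ a DG $A$-module.
\begin{itemize}
\item[(i)] If $X$ is bounded above, then $X\in\Loc(S)$. Moreover
$\D_{fd}(A)=\thick(S)$.
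\item[(ii)] If $H^{<n}(X)=0$, then $H^n(X)\to H^n(S\Lt X)$ is injective.
\item[(iii)] $X$ is compact if and only if it is bounded below and
$\dim H(S\Lt X)<\infty$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $H^{<n}(X)=0$, so that $X\cong X_{\ge n}$. An $S$-linear
projection of $U$ onto its cocycles defines a morphism $X\to H^n(X)[-n]$ in
$\D(A)$ which is the identity on $H^n$. Here $A$ acts on the target through
$S$. By adjunction the morphism factors through $X\to S\Lt X$, which proves
(ii).

The same morphism shows that a DG module with cohomology in one degree is a
shift of an $S$-module. If $X$ is bounded above, each $X_{\ge n}$ is therefore
a finite extension of shifts of $S$-modules. Since $X$ is the homotopy colimit
of the $X_{\ge n}$ as $n\to-\infty$, (i) follows.

The conditions in (iii) hold on $\thick(A)$. For the converse we use induction
on $\dim H(S\Lt X)$. Let $X\ne0$, and let $V=H^n(X)$ be its lowest nonzero
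cohomology. By (ii), $V$ is finite dimensional. Lifting $V$ to cocycles gives
a morphism $A\otimes_SV[-n]\to X$, and by (ii) this becomes injective on
cohomology after applying $S\Lt-$. Its cone is compact by induction, and hence
so is $X$.
\end{proof}

We call a positive DG algebra {\it smooth} if $\dim H(S\Lt S)<\infty$. By Lemma
\ref{basic}, this is equivalent to the compactness of ${}_AS$, and also to that
of $S_A$. For smooth $A$ we have $\D_{fd}(A)\subseteq\D^c(A)$, and we put
$\Q(A)=\D^c(A)/\D_{fd}(A)$. A connected DG algebra is {\it AS-regular} if it is
smooth and both $\Ext_A^*(k,A)$ and $\Ext^*_{A^{op}}(k,A)$ are one dimensional.
As in \cite{HW}, there is no growth condition.

\begin{lem}\label{trunc}
Let $A$ be smooth.
\begin{itemize}
\item[(i)] $A$ is of finite type.
\item[(ii)] If $X$ is of finite type and $S\Lt X$ is bounded above, then
$X_{\ge n}$ is compact for every $n$.
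\end{itemize}
\end{lem}

\begin{proof}
(i) Suppose inductively that $\dim H^{<n}(A)<\infty$. Then $A_{<n}$ is compact,
hence so is $A_{\ge n}$. By Lemma \ref{basic}(ii), $\dim H^n(A)<\infty$.

(ii) Since $S_A\in\thick(A_A)$, the functor $S\Lt-$ preserves each of the
properties of being of finite type, bounded above, and bounded below. Thus
$S\Lt X_{\ge n}$ is of finite type and bounded below. It is also bounded above,
because $S\Lt X$ and $S\Lt X_{<n}$ are. Now apply Lemma \ref{basic}(iii).
\end{proof}

\section{The local cohomology of a DG algebra}

In this section and the next, $A$ is a smooth positive DG algebra. We compare
the localizing subcategories
$$\cL(A)=\{X\mid\RHom_A(S,X)=0\},\qquad\cN(A)=\{X\mid S\Lt X=0\}$$
of $\D(A)$. Under Koszul duality they become the two homotopy categories of
acyclic complexes studied by Iyengar and Krause \cite{IK}.

Put $S^\vee=\RHom_{A^{op}}(S,A)$. It is a compact left DG module, and
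\begin{equation}\label{dualS}
S\Lt X\cong\RHom_A(S^\vee,X).
\end{equation}
Hence $\cN(A)=(S^\vee)^\perp$. The duality $\RHom_{A^{op}}(-,A)$ identifies
$\Q(A^{op})^{op}$ with $\D^c(A)/\thick(S^\vee)$. So Theorem \ref{neeman} gives
a fully faithful functor
\begin{equation}\label{opp}
\Q(A^{op})^{op}\longrightarrow\cN(A)^c.
\end{equation}

Apply Theorem \ref{neeman} to the compact objects $S\otimes A$ and $A\otimes S$
of $\D(A^e)$. We obtain triangles of DG bimodules
$$\Gamma\to A\to L\to\ ,\qquad\Gamma'\to A\to L'\to$$
in which
$$\Gamma\in\Loc(S\otimes A),\quad\RHom_A(S,L)=0,\qquad
\Gamma'\in\Loc(A\otimes S),\quad\RHom_{A^{op}}(S,L')=0.$$
The bimodules $\Gamma$ and $\Gamma'$ are the left and right local cohomology of
$A$ in the sense of Dwyer and Greenlees \cite{DG}.

For $X\in\D(A)$ we have $\Gamma\Lt X\in\Loc(S)$ and $L\Lt X\in\cL(A)$, because
this holds for $X=A$. Therefore $L\Lt-$ is the left adjoint of the inclusion
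of $\cL(A)$, it vanishes on $\Loc(S)$, and $\cL(A)=\Loc(L)$. By Theorem
\ref{neeman}, it embeds $\Q(A)$ in $\cL(A)^c=\thick(L)$. {\it We identify
$\Q(A)$ with its essential image.} In particular
$\Hom_{\Q(A)}(A,A[n])=H^n(L)$. So $\Q(A)$ is Hom-finite if and only if $L$ is
of finite type, and by Lemma \ref{trunc}(i) this holds if and only if $\Gamma$
is of finite type. The same remarks apply to $\Q(A^{op})$, $L'$ and $\Gamma'$.

\begin{lem}\label{colim}
For $Y\in\D(A)$ we have
$H^n(L\Lt Y)\cong\varinjlim_m\Hom_{\D(A)}(A_{\ge m},Y[n])$.
\end{lem}

\begin{proof}
The right side is a homological functor of $Y$. It preserves coproducts, since
each $A_{\ge m}$ is compact. As $S_A$ is compact, there is a constant $c$ such
that $H^i(S\Lt A_{\ge m})=0$ for $i<m-c$. Hence the functor vanishes on all
shifts of $S$, and so on $\Loc(S)$. We may therefore replace $Y$ by $L\Lt Y$.
For $Y\in\cL(A)$ each term of the colimit is $H^n(Y)$, because
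$A_{<m}\in\thick(S)$.
\end{proof}

The following proposition converts a finiteness condition on vector spaces
into one on bimodules. Truncations of bimodules are taken over $A^e$. They are
then also truncations of the underlying one-sided modules.

\begin{prop}\label{key}
If $\Q(A)$ is Hom-finite, then $\Gamma_{\ge0}\in\thick(S\otimes A)$ in
$\D(A^e)$. If $\Q(A^{op})$ is Hom-finite, then
$\Gamma'_{\ge0}\in\thick(A\otimes S)$.
\end{prop}

\begin{proof}
By symmetry it suffices to prove the first assertion. The bimodule $\Gamma$ is
of finite type, and $\Gamma\Lt S\cong S$ because $L\Lt S=0$. By Lemma
\ref{trunc}(ii) for $A^{op}$, the bimodule $\Gamma_{\ge0}$ is compact as a {\it
right} DG module. Hence $\Gamma_{\ge0}\Lt S$ has finite dimensional cohomology,
and so does $S\Lt\Gamma_{\ge0}\Lt S$. By Lemma \ref{basic}(iii) for $A^e$,
$\Gamma_{\ge0}$ is compact in $\D(A^e)$.

By Lemma \ref{basic}(i) for $A^e$, we have
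$\Gamma_{<0}\in\Loc(S\otimes S)\subseteq\Loc(S\otimes A)$. Since $\Gamma$ also
lies in $\Loc(S\otimes A)$, so does $\Gamma_{\ge0}$. Theorem \ref{neeman}
finishes the proof.
\end{proof}

\begin{prop}\label{ff}
If $\Q(A)$ is Hom-finite, then $L\Lt-:\cN(A)\to\cL(A)$ is fully faithful.
\end{prop}

\begin{proof}
Let $X,Y\in\cN(A)$. Since $\Hom(L\Lt X,L\Lt Y)\cong\Hom(X,L\Lt Y)$, it suffices
to show that $\RHom_A(X,\Gamma\Lt Y)=0$. From $\Gamma_{<0}\in\Loc(S\otimes S)$
and $S\Lt Y=0$ we get $\Gamma_{<0}\Lt Y=0$. By Proposition \ref{key},
$$\Gamma\Lt Y\cong\Gamma_{\ge0}\Lt Y\in\thick(S\otimes Y),$$
where $A$ acts on $S\otimes Y$ through the first factor. Finally,
$$\RHom_A(X,S\otimes Y)\cong\RHom_S(S\Lt X,S\otimes Y)=0.\qedhere$$
\end{proof}

\begin{prop}\label{dense}
Suppose that $\Q(A^{op})$ is Hom-finite. Let $Y\in\cL(A)$, and put
$X=\RHom_A(L',Y)$. Then $X\in\cN(A)$ and $L\Lt X\cong Y$. If $Y$ is of finite
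type, then so is $X$.
\end{prop}

\begin{proof}
We have $L'\Lt S^\vee\cong\RHom_{A^{op}}(S,L')=0$. By \eqref{dualS} and
adjunction,
$$S\Lt X\cong\RHom_A(L'\Lt S^\vee,Y)=0.$$
There is a triangle $X\to Y\to Z\to$ with $Z=\RHom_A(\Gamma',Y)$. As a left DG
module, $\Gamma'_{<0}$ lies in $\Loc(S)$, so $\RHom_A(\Gamma'_{<0},Y)=0$. By
Proposition \ref{key},
$$Z\cong\RHom_A(\Gamma'_{\ge0},Y)\in\thick\bigl(\RHom_A(A\otimes S,Y)\bigr)
=\thick\bigl(\Hom_k(S,Y)\bigr).$$
The algebra $A$ acts on $\Hom_k(S,Y)$ through $S$. Hence $Z\in\Loc(S)$, and
$L\Lt X\cong L\Lt Y\cong Y$. If $Y$ is of finite type, then so are
$\Hom_k(S,Y)$, $Z$ and $X$.
\end{proof}

\section{BGG correspondence}

\begin{defn}
A {\it Tate resolution} over $A$ is a DG module $X$ of finite type such that
$S\Lt X=0$. These objects form a triangulated subcategory $\Tate(A)$ of
$\D(A)$.
\end{defn}

Lemma \ref{dict} below shows that this agrees with the usual notion in the
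Koszul case. If $X\in\Tate(A)$, then $X_{\ge0}$ is compact by Lemma
\ref{trunc}, and $L\Lt X_{\ge0}\cong L\Lt X$ by Lemma \ref{basic}(i). So
$L\Lt-$ restricts to an exact functor
$$\beta_A:\Tate(A)\longrightarrow\Q(A),\qquad X\longmapsto X_{\ge0},$$
which we call the {\it BGG functor}.

\begin{thm}[BGG Correspondence]\label{main}
For a smooth positive DG algebra $A$, the following conditions are equivalent.
\begin{itemize}
\item[(i)] $\Q(A)$ and $\Q(A^{op})$ are Hom-finite.
\item[(ii)] $\beta_A$ is an equivalence of triangulated categories.
\item[(iii)] $\beta_A$ is full, and its essential image contains $A$.
\item[(iv)] $\beta_{A^{op}}$ is an equivalence of triangulated categories.
\end{itemize}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii). The functor is fully faithful by Proposition \ref{ff}.
The objects of $\Q(A)\subseteq\thick(L)$ are of finite type, so it is dense by
Proposition \ref{dense}.

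(ii) $\Rightarrow$ (iii) is trivial.

(iii) $\Rightarrow$ (i). Choose $X\in\Tate(A)$ with $L\Lt X\cong L$. By
fullness, the map
$$\Hom_{\D(A)}(X,X[n])\longrightarrow\Hom_{\D(A)}(L\Lt X,L\Lt X[n])\cong H^n(L)$$
is surjective. It factors through $\Hom_{\D(A)}(X_{\ge0},X[n])$, because
$L\Lt-$ inverts $X_{\ge0}\to X$. That space is finite dimensional, since
$X_{\ge0}$ is compact and $X$ is of finite type. Thus $\Q(A)$ is Hom-finite.

By Proposition \ref{ff}, the functor $L\Lt-:\cN(A)\to\cL(A)$ is now fully
faithful. It preserves coproducts, so its essential image is a localizing
subcategory. The image contains $L$, and therefore the functor is an
equivalence. Consequently $\cN(A)^c\simeq\thick(L)$ is Hom-finite. By
\eqref{opp}, so is $\Q(A^{op})$.

Condition (i) is symmetric in $A$ and $A^{op}$, so it is also equivalent to
(iv).
\end{proof}

\begin{thm}\label{serre}
Suppose that the conditions of Theorem \ref{main} hold.
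\begin{itemize}
\item[(i)] The functor $L\Lt-:\cN(A)\to\cL(A)$ is an equivalence, and $\Q(A)$
consists of all the objects of finite type in $\cL(A)$.
\item[(ii)] There is a duality of triangulated categories between $\Q(A)$ and
$\Q(A^{op})$.
\item[(iii)] $\Q(A)$ has a Serre functor and Auslander-Reiten triangles.
\end{itemize}
\end{thm}

\begin{proof}
(i) follows from Propositions \ref{ff} and \ref{dense}.

(ii) The functor $(\ )^\#$ is a duality between left and right DG modules of
finite type, and $\RHom_{A^{op}}(S,X^\#)\cong(S\Lt X)^\#$. So
$\Tate(A)\simeq\Q(A)$ is dual to the category of objects of finite type in
$\cL(A^{op})$. By (i) for $A^{op}$, this category is $\Q(A^{op})$.

(iii) Let $X\in\Q(A)$. Since $X$ is compact in $\cL(A)$, Brown representability
(\cite[Theorem 3.1]{Ne2}) gives $Z\in\cL(A)$ with
$\Hom(X,-)^\#\cong\Hom(-,Z)$ on $\cL(A)$. Each space
$H^n(Z)\cong\Hom(X,L[-n])^\#$ is finite dimensional, so $Z\in\Q(A)$ by (i).
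Thus $\Q(A)$ has a right Serre functor. So does $\Q(A^{op})$, and by (ii)
$\Q(A)$ has a left Serre functor as well. By (i), idempotents split in $\Q(A)$,
so it is a Krull-Schmidt category. The assertion now follows from
\cite[Sections I.1 and I.2]{RV}.
\end{proof}

\begin{prop}\label{gor}
If $\dim\Ext^*_A(S,A)<\infty$, then $\Q(A)$ is Hom-finite. In particular, every
AS-regular DG algebra, Koszul or not, satisfies the conditions of Theorem
\ref{main}.
\end{prop}

\begin{proof}
Fix $n$ and use Lemma \ref{colim} with $Y=A$. Every term of the colimit is
finite dimensional. Since $A_{\ge m}/A_{\ge m+1}\cong H^m(A)[-m]$, the $m$-th
transition map is bijective when $\Ext_A^{n+m}(S,A)$ and
$\Ext_A^{n+m+1}(S,A)$ vanish. This holds for $m\gg0$.
\end{proof}

\section{BGG correspondence and the Ext-algebra}

Let $E$ be a finite dimensional algebra with radical $J$, and assume that
$E_0=E/J$ is separable. We write $\md E$, $\inj E$ and $\proj E$ for the
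categories of finitely generated left modules, injective modules and
projective modules. Capital letters indicate that the modules may be
infinitely generated. Homotopy categories are denoted by $\K$, their
subcategories of acyclic complexes by $\K_{ac}$, and injective resolutions by
$\bi$.

We need three results of Krause \cite[Lemma 2.1, Proposition 2.3, Appendix
B]{Kr}.
\begin{itemize}
\item $\K(\Inj E)$ is compactly generated, and $\bi$ identifies $\D^b(\md E)$
with its compact objects.
\item $\Hom_{\K}(\bi M,I[n])\cong H^n\Hom_E(M,I)$ for each module $M$ and each
$I\in\K(\Inj E)$.
\item Each $I\in\K(\Inj E)$ is isomorphic to a {\it minimal} complex, that is,
to one whose differential vanishes on $\soc I$.
\end{itemize}

A {\it Koszul dual} of $E$ is a positive DG algebra $A$ which is
quasi-isomorphic to $\REnd_E(E_0)$. One always exists: write $E=E_0\oplus J$
and take the dual of the bar construction over $E_0$. By vector space duality,
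$A^{op}$ is then a Koszul dual of $E^{op}$. If $A$ is a Koszul DG algebra with
${}_Ak$ compact, then its Ext-algebra $E$ is finite dimensional and local with
$E_0=k$, and $A$ is a Koszul dual of $E$ (\cite[Theorem 3.5, Lemma 3.7 and the
proof of Theorem 3.8]{HW}).

\begin{lem}\label{dict}
A Koszul dual $A$ of $E$ is smooth, and there are equivalences
\begin{gather*}
\cN(A^{op})\simeq\K_{ac}(\Inj E),\qquad\cL(A^{op})\simeq\K_{ac}(\Proj E),\\
\Tate(A^{op})\simeq\K_{ac}(\inj E),\qquad
\Q(A^{op})\simeq\D^b(\md E)/\K^b(\inj E)\simeq\D_{sg}(E^{op})^{op}.
\end{gather*}
Under them $A\in\Q(A^{op})$ corresponds to $E_0$, and $\beta_{A^{op}}$ becomes
$I\mapsto Z^0(I)$.
\end{lem}

\begin{proof}
The object $\bi E_0$ is a compact generator. Hence $\Hom_E(\bi E_0,-)$ induces
an equivalence $\Phi:\K(\Inj E)\to\D(A^{op})$ (\cite{Ke}). It sends $\bi E_0$
to $A$ and $E^\#$ to $S$. So $S$ is compact, and the description of
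$\Q(A^{op})$ follows.

Let $X=\Phi(I)$. Since $S^\#\cong S$, the complex
$(X\Lt S)^\#\cong\RHom_{A^{op}}(X,S)$ has the same cohomology as
$\Hom_E(I,E^\#)\cong I^\#$. So $X\in\cN(A^{op})$ if and only if $I$ is acyclic.
Similarly, $X\in\cL(A^{op})$ if and only if $\Hom_E(E^\#,I)$ is acyclic, and
$\Hom_E(E^\#,-)$ is an equivalence from $\Inj E$ to $\Proj E$.

If $I$ is minimal, then $H^n(X)\cong\soc I^n$. So $X$ is of finite type exactly
when all the $I^n$ are finitely generated. Suppose moreover that $I$ is
acyclic. Then the subcomplex $I^{\ge0}$ is $\bi Z^0(I)$, and $\Phi(I/I^{\ge0})$
is bounded above. This identifies $\beta_{A^{op}}$.
\end{proof}

Applying the lemma to $E^{op}$ and dualizing, we identify $\Q(A)$ with
$\D_{sg}(E)^{op}$, and $\beta_A$ with the opposite of the functor in the next
statement. Theorems \ref{main} and \ref{serre} therefore give the following
extension of Buchweitz's theorem.

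\begin{thm}\label{fd}
Let $E$ be a finite dimensional algebra with $E/J$ separable. The functor
$$\K_{ac}(\proj E)\longrightarrow\D_{sg}(E),\qquad
P\longmapsto\coker(P^{-1}\to P^0)$$
is an equivalence if and only if $\D_{sg}(E)$ and $\D_{sg}(E^{op})$ are
Hom-finite. In that case $\D_{sg}(E)$ has a Serre functor and is dual to
$\D_{sg}(E^{op})$, and $\K_{ac}(\Inj E)\simeq\K_{ac}(\Proj E)$. \qed
\end{thm}

We turn to local algebras.

\begin{lem}\label{local}
Suppose that $E/J=k$. A module of finite injective dimension is injective. An
acyclic complex $X$ of injective modules with $H^1(\soc X)=0$ is contractible.
\end{lem}

\begin{proof}
Every injective module has the form $E^\#\otimes V$. Suppose that a map
$E^\#\otimes V'\to E^\#\otimes V$ vanishes on the socle. Its components are
then right multiplications by elements of $J$, so its image lies in
$E^\#J\otimes V$. Hence it is not surjective unless $V=0$. Applied to the last
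map of a minimal injective resolution, this proves the first assertion.

For the second, take $X$ minimal, so that $X^1=0$. If $X^n=0$, then
$\soc X^{n+1}\subseteq Z^{n+1}(X)=0$, and so $X^{n+1}=0$. Also
$X^{n-2}\to X^{n-1}$ is surjective, and so $X^{n-1}=0$. Thus $X=0$.
\end{proof}

\begin{prop}\label{brick}
If $E/J=k$ and $\dim\End_{\D_{sg}(E)}(k)\le1$, then $E$ is Frobenius.
\end{prop}

\begin{proof}
It suffices to show that the left module $E^\#$ has finite projective
dimension. Indeed, $E_E$ is then injective by Lemma \ref{local}, and so it is
isomorphic to $E^\#$. If $k$ is zero in $\D_{sg}(E)$, then $E$ has finite global
dimension and we are done. So assume that $\End_{\D_{sg}(E)}(k)=k$.

Theorem \ref{neeman}, applied to $\bi E\in\K(\Inj E)$, embeds $\D_{sg}(E)$ in
$\K_{ac}(\Inj E)$. Let $\bi k\to I$ be the localization map, with $I$ minimal.
For $X\in\K_{ac}(\Inj E)$ we have naturally
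$$\Hom_{\K}(I,X[n])\cong H^n(\soc X).$$
In particular $\soc I^0$ is one dimensional, and is spanned by the class of
$\mathrm{id}_I$. Put $e=\dim E$ and $r=\dim Z^0(I)\ge1$.

Set $X_1=I$. If $X_m$ has been defined and $H^1(\soc X_m)\ne0$, choose a
nonzero morphism $f:I[-1]\to X_m$ in $\K(\Inj E)$, and let $X_{m+1}$ be its
cone. There is a degreewise split exact sequence of acyclic complexes
$$0\longrightarrow X_m\longrightarrow X_{m+1}\longrightarrow I\longrightarrow0.$$
It remains exact after taking $Z^0$, so $\dim Z^0(X_m)=mr$ for each $m$. The
connecting map $\soc I^0\to H^1(\soc X_m)$ sends $\mathrm{id}_I$ to $\pm f$,
and so it is injective. Hence $Z^0(\soc X_{m+1})=Z^0(\soc X_m)$. It follows
that every $Z^0(X_m)$ has a simple socle, and so embeds in $E^\#$. Therefore
$mr\le e$.

The construction must thus stop at some $m\ge1$, and then $X_m$ is
contractible by Lemma \ref{local}. The Euler characteristic modulo $e$ is an
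additive function on $\D_{sg}(E)$. It takes the value $1$ on $I$, hence the
value $m$ on $X_m$. So $e$ divides $m$. Together with $mr\le e$, this gives
$$m=e,\qquad r=1,\qquad Z^0(X_m)\cong E^\#.$$

As $r=1$, the subcomplex $I^{\ge0}$ is $\bi k$, and its inclusion in $I$ is the
localization map up to a nonzero scalar. Hence $I/I^{\ge0}\in\Loc(\bi E)$. The
complex $X_m/X_m^{\ge0}$ is an iterated extension of copies of $I/I^{\ge0}$.
Since $X_m$ is contractible,
$$E^\#\cong X_m^{\ge0}\cong(X_m/X_m^{\ge0})[-1]\in\Loc(\bi E).$$
By Theorem \ref{neeman}, the compact object $E^\#$ lies in $\thick(\bi E)$. So
it has finite projective dimension.
\end{proof}

Recall that $h(A)=\dim\End_{\Q(A)}(A)$.

\begin{thm}\label{koszul}
Let $A$ be a Koszul DG algebra with ${}_Ak$ compact, and let $E$ be its
Ext-algebra.
\begin{itemize}
\item[(i)] The functor $Z^0:\K_{ac}(\inj E)\to\Q(A^{op})$ is an equivalence if
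and only if $h(A)$ and $h(A^{op})$ are finite.
\item[(ii)] The following are equivalent: $A$ is AS-regular; $h(A)\le1$;
$h(A^{op})\le1$; the functor $\md E\to\Q(A^{op})$ is full.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{dict}, $h(A)=\dim\End_{\D_{sg}(E)}(k)$, and likewise for $A^{op}$
and $E^{op}$. By \cite[Proposition 4.2]{CLZZ}, the category $\D_{sg}(E)$ is
Hom-finite as soon as $\End_{\D_{sg}(E)}(E/J)$ is finite dimensional. So (i)
follows from Theorem \ref{main}.

(ii) By \cite[Proposition 5.4 and Corollary 5.5]{HW}, $A$ is AS-regular if and
only if $E$ is Frobenius. In that case $\D^b(\md E)/\K^b(\inj E)$ is the stable
category of $E$ (\cite{Bu}), so the functor is full. Fullness gives
$h(A^{op})\le1$, because $k$ is sent to $A$. By Proposition \ref{brick} for
$E^{op}$, this inequality implies that $E$ is Frobenius. The assertion about
$h(A)$ follows by symmetry.
\end{proof}

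When $E$ is Frobenius, $Z^0$ identifies $\K_{ac}(\inj E)$ with $\stmod E$. Thus
Theorem \ref{koszul}(i) contains \cite[Theorems 5.7 and 5.8]{HW}.

\begin{rem}
We do not know whether the Hom-finiteness of $\Q(A)$ implies that of
$\Q(A^{op})$, even for Koszul $A$. Section 6 proves it for connected algebras
with zero differential. A proof for all smooth positive $A$ would imply the
Gorenstein symmetry conjecture for the algebras of Theorem \ref{fd}.

To see this, suppose that $\Ext^*_A(S,A)$ is finite dimensional. Then $\Q(A)$
is Hom-finite by Proposition \ref{gor}. Also $\cN(A)\subseteq\cL(A)$, because
$\RHom_A(S,X)\cong\RHom_A(S,A)\Lt X$. If $\Q(A^{op})$ is Hom-finite too, then
$\cN(A)=\cL(A)$ by Proposition \ref{dense}. Hence $S^\vee\in\thick(S)$, that
is, $\Ext^*_{A^{op}}(S,A)$ is finite dimensional. For a Koszul dual of $E$, the
finiteness of these two Ext-spaces means that $E$ has finite injective
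dimension on the left and on the right respectively.
\end{rem}

\section{Koszul DG algebras which are not AS-regular}

Fix $n\ge2$, and let
$$E=k\langle x,y\rangle/(x^n,\ xy-y^2),\qquad z=x-y.$$
Then $zy=0$, $zx=z^2$ and $x^iy=y^{i+1}$. Let $B$ and $B'$ be the subalgebras
generated by $x$ and by $z$ respectively.

\begin{lem}\label{En}
\begin{itemize}
\item[(i)] $E\cong E^{op}$. The elements $y^ix^j$ with $0\le i\le n$ and
$0\le j<n$ form a basis of $E$, and so do the elements $x^jz^i$. In particular
$B=k[x]/(x^n)$, $B'=k[z]/(z^{n+1})$, and $E$ is free as a right module over
each of them.
\item[(ii)] $E$ is local and is not self-injective.
\item[(iii)] As a left module, $J\cong(E\otimes_BxB)\oplus(E\otimes_{B'}k)$.
\item[(iv)] $\D_{sg}(E)$ is Hom-finite.
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $y^{n+1}=x^ny=0$. Consider the reductions $x^n\to0$, $xy\to y^2$
and $y^{n+1}\to0$. Their only nontrivial ambiguities are $x^ny$ and $xy^{n+1}$,
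and both reduce to zero in either way. The diamond lemma gives the first basis.
Since $E=k\langle y,z\rangle/(zy,(y+z)^n)$, there is an anti-automorphism which
exchanges $y$ and $z$ and fixes $x$. It carries the first basis to the second.

(ii) $E$ is finite dimensional and connected graded, hence local. Its left
socle contains $y^n$ and $y^nx$, and so is not simple.

(iii) The first basis shows that $J=Ex\oplus Ey$ and that $\dim Ey=n$. Since
$E_B$ is free, $Ex\cong E\otimes_BxB$. Since $zy=0$, the module $Ey$ is a
quotient of $E/Ez=E\otimes_{B'}k$, which also has dimension $n$.

(iv) Induction from $B$ or $B'$ is exact and preserves projective modules. The
modules $xB$ over $B$ and $k$ over $B'$ are periodic. By (iii), the syzygies
$\Omega^tk$ of the $E$-module $k$ therefore have bounded dimension. The space
$\Hom_{\D_{sg}(E)}(k,k[i])$ is the colimit over $t$ of the spaces
$\Hom_E(\Omega^{t+i}k,\Omega^tk)$ modulo the maps which factor through
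projective modules (\cite{KV,Bel}). Hence it is finite dimensional, and $k$
generates $\D_{sg}(E)$.
\end{proof}

\begin{thm}\label{example}
Let $A$ be the cobar construction of the coalgebra $E^\#$. Then $A$ is a Koszul
DG algebra with ${}_Ak$ compact, and it is not AS-regular. It satisfies the
conditions of Theorem \ref{main}, $h(A)=h(A^{op})=2$, and there is an
equivalence of triangulated categories
$$\Q(A^{op})\simeq\stmod(B\times B').$$
\end{thm}

\begin{proof}
By \cite[Corollary 4.9]{HW}, $A$ is Koszul with Ext-algebra $E$. In particular
it is smooth. By Lemma \ref{En}(ii) and \cite[Proposition 5.4]{HW}, it is not
AS-regular. By Lemma \ref{En}(i) and (iv), it satisfies the conditions of
Theorem \ref{main}, and $\K_{ac}(\proj E)\simeq\D_{sg}(E)$.

We claim that the functor
\begin{gather*}
\iota:\K_{ac}(\proj B)\times\K_{ac}(\proj B')\longrightarrow\K_{ac}(\proj E),\\
(Y,Y')\longmapsto(E\otimes_BY)\oplus(E\otimes_{B'}Y')
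\end{gather*}
is fully faithful. Let $X,Y\in\K_{ac}(\proj B)$ and $X',Y'\in\K_{ac}(\proj B')$.
By adjunction, it suffices to show that the following complexes are acyclic:
$$\begin{array}{ll}
\text{(a) }\Hom_B(X,(E/B)\otimes_BY),&
\text{(b) }\Hom_B(X,E\otimes_{B'}Y'),\\[2pt]
\text{(c) }\Hom_{B'}(X',(E/B')\otimes_{B'}Y'),\quad&
\text{(d) }\Hom_{B'}(X',E\otimes_BY).
\end{array}$$

The elements $x^iyx^j=y^{i+1}x^j$ with $0\le i,j<n$ form a basis of $E/B$. So
$E/B\cong B\otimes B$ as a $B$-bimodule. By the second basis of Lemma \ref{En},
$E\cong B\otimes B'$ as a $B$-$B'$-bimodule. The second arguments in (a) and
(b) are thus $B\otimes Y$ and $B\otimes Y'$, and these are contractible.

For (c) and (d) we may take $X'$ to be
$$\cdots\overset{z}\longrightarrow B'\overset{z^n}\longrightarrow
B'\overset{z}\longrightarrow B'\overset{z^n}\longrightarrow\cdots,$$
since this complex generates $\K_{ac}(\proj B')\simeq\stmod B'$. The complex
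$X'/z^nX'$ is a direct sum of two-term complexes of free $B'/(z^n)$-modules.
Hence $\Hom_{B'}(X',Z)$ is acyclic for every acyclic complex $Z$ of
$B'$-modules with $z^nZ=0$.

From $zx=z^2$ we get $zE=zB'=zB$. So $E/B'$ is annihilated by $z$ on the left.
It is free over $B'$ on the right, and this proves (c). Next, $zE$ is a free
right $B$-module of rank one. As $B$ is self-injective, $E/zE$ is also free
over $B$. Thus $zE\otimes_BY$ and $(E/zE)\otimes_BY$ are acyclic, and both are
annihilated by $z^n$. The complex $E\otimes_BY$ is an extension of these two,
which proves (d) and the claim.

We have obtained a fully faithful exact functor
$\stmod(B\times B')\to\D_{sg}(E)$. By Lemma \ref{En}(iii), it sends $(xB,k)$ to
$J\cong k[-1]$. Its essential image is a triangulated subcategory containing
$k$, so it is an equivalence. The stable endomorphism algebras of $xB$ and of
$k$ are both $k$, and hence $\End_{\D_{sg}(E)}(k)\cong k\times k$. Finally,
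$E\cong E^{op}$ and the category $\stmod(B\times B')$ is self-dual, so the
remaining assertions follow from Lemma \ref{dict}.
\end{proof}

For $n=2$ the algebra $E$ has dimension six. In particular, the Gorenstein
criterion \cite[Theorem 6.4]{AV} fails for noncommutative local algebras over
every field, and the bound in Theorem \ref{koszul}(ii) is sharp.

\section{BGG correspondence on connected graded algebras}

Let $R$ be a connected graded algebra whose trivial module has a minimal free
resolution
$$F:\quad0\longrightarrow F_d\longrightarrow\cdots\longrightarrow
F_0\longrightarrow0$$
with finitely generated terms and $F_d\ne0$. For instance, $R$ may be any
Koszul algebra of finite global dimension. Then $R$ is finitely generated and
has graded global dimension $d$ on both sides. With the zero differential, it
is a smooth connected DG algebra. We make no noetherian or coherence
assumption. We write $\gHom$ and $\gExt$ for the graded functors, and put
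$$H^q=\varinjlim_m\gExt^q_R(R/R_{\ge m},R).$$

\begin{thm}\label{graded}
The following conditions are equivalent.
\begin{itemize}
\item[(i)] $R$ is AS-regular.
\item[(ii)] The BGG functor $\beta_R$ is an equivalence.
\item[(iii)] $\Q(R)$ is Hom-finite.
\item[(iv)] Each graded component $H^q_j$ is finite dimensional.
\end{itemize}
\end{thm}

\begin{proof}
Proposition \ref{gor} and Theorem \ref{main} give
(i) $\Rightarrow$ (ii) $\Rightarrow$ (iii).

(iii) $\Rightarrow$ (iv). Each $R_{\ge m}$ has a finite resolution by finitely
generated free modules, and its total complex is a semifree resolution. So
Lemma \ref{colim} gives
$$H^n(L)\cong\bigoplus_{q+j=n}\varinjlim_m\gExt_R^q(R_{\ge m},R)_j.$$
Now use the long exact sequences of $0\to R_{\ge m}\to R\to R/R_{\ge m}\to0$
and the finiteness of each $\dim R_j$.

(iv) $\Rightarrow$ (i). We may assume that $d\ge1$. Then $H^0=0$, since a
submodule of $R$ has projective dimension less than $d$ and so cannot be a
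shift of $k$. Also $H^q=0$ for $q>d$. Each element of $H^q$ is annihilated by
some $R_{\ge m}$.

Let $I$ be a finite graded injective resolution of $R$, and let
$I'=\bigcup_m\gHom_R(R/R_{\ge m},I)$. The complex $I'$ has cohomology $H^q$ in
degree $q$, and
$$\gHom_R(F,I/I')\cong\varinjlim_m\gHom_R(R_{\ge m}\otimes_RF,I).$$
The homology of $R_{\ge m}\otimes_RF$ is finite dimensional and lies in
internal degrees $\ge m$. So for $m'\gg m$ the map
$R_{\ge m'}\otimes_RF\to R_{\ge m}\otimes_RF$ is zero on homology. Since $I$ is
a bounded complex of injective modules, the colimit is acyclic. We obtain a
spectral sequence
$$E_2^{p,q}=\gExt^p_R(k,H^q)\Longrightarrow\gExt^{p+q}_R(k,R).$$

We claim that every $H^q$ vanishes in large internal degrees. Suppose not, and
let $q\ge1$ be the largest exception. In large internal degrees the rows above
the $q$-th vanish, so no nonzero differential enters or leaves $E_2^{d,q}$
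there. Since $\gExt_R^{d+q}(k,R)=0$, the space $\gExt^d_R(k,H^q)$ vanishes in
large degrees. It maps onto
$$\gExt_R^d(k,H^q/R_{\ge1}H^q)=\gHom_R(F_d,H^q/R_{\ge1}H^q).$$
Hence there is a $j_0$ such that $H^q_j=(R_{\ge1}H^q)_j$ for all $j\ge j_0$.
Let $R$ be generated in degrees at most $a$. By induction on the degree,
$H^q_{\ge j_0}$ lies in the submodule generated by the $H^q_j$ with
$j_0-a\le j<j_0$. By (iv) this submodule is finitely generated, and therefore
it is finite dimensional. This contradiction proves the claim.

By the spectral sequence, the complex of right modules $N=\gHom_R(F,R)$ has
finite dimensional cohomology. The rest of the argument is standard (compare
\cite{Zh}). We have $\RHom_{R^{op}}(N,R)\cong k$. Let $M=H^g(N)$, with $g\le d$,
be the lowest nonzero cohomology of $N$. Then the cohomology of
$\RHom_{R^{op}}(N,R)$ in degree $d-g$ is $\gExt^d_{R^{op}}(M,R)$. Since $M$
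contains a shift of $k$, this space maps onto a shift of
$\gExt^d_{R^{op}}(k,R)$, which is nonzero. Hence $g=d$, $N\cong M[-d]$, and
$\gExt^d_{R^{op}}(k,R)$ is one dimensional.

Let $t$ be least with $\gExt^t_{R^{op}}(k,R)\ne0$. The functor
$\gExt^t_{R^{op}}(-,R)$ is left exact on finite dimensional modules, and $M$
maps onto a shift of $k$. So $\gExt^t_{R^{op}}(M,R)\ne0$, which forces $t=d$.
Thus $\gExt^*_{R^{op}}(k,R)$ is one dimensional. It follows that
$\dim M=\dim\gExt^d_{R^{op}}(M,R)=1$, so $\gExt^*_R(k,R)$ is one dimensional as
well.
\end{proof}

Combining Theorem \ref{graded} with Theorem \ref{koszul}(ii) and
\cite[Proposition 4.2]{CLZZ}, we get a dichotomy which, by Theorem
\ref{example}, fails for Koszul DG algebras.

\begin{cor}
Let $R\ne k$ be a Koszul algebra of finite global dimension. Then $h(R)=1$ if
$R$ is AS-regular, and $h(R)=\infty$ otherwise.
\end{cor}

\begin{proof}
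Only $h(R)=0$ remains to be excluded. It would give $E=\Ext_R^*(k,k)$ finite
global dimension. Then $E=k$ by Lemma \ref{local}, and so $R=k$.
\end{proof}

\end{document}
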